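# Restarted BFGS: A Linearly Convergent Quasi-Newton Method for Nonsmooth Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In experiments, BFGS converges linearly on nonsmooth objectives, but proofs of this behavior have been confined to a few special functions. We prove local linear convergence when the quasi-Newton matrix is periodically reset. For a nondegenerate maximum of $k$ smooth strongly convex functions and any Armijo–Wolfe line search, there is a sharp threshold: every restart period of at least $k$ gives linear convergence, while every shorter period can jam at nonoptimal points. We then treat all weakly convex, partly smooth objectives at nondegenerate minimizers with quadratic growth. If the subdifferential there has dimension $d$, then period $12(d+1)$ and a nonmonotone line search reach accuracy $\varepsilon$ in $O(\log(1/\varepsilon))$ function and subgradient evaluations. The constant does not depend on the number of variables.

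## 1 Introduction

A gradient step minimizes a quadratic model whose curvature is fixed in advance. A quasi-Newton step instead minimizes a model
$$f(x_j)+g_j^T(x-x_j)+\tfrac12(x-x_j)^TB_j(x-x_j),$$
whose curvature $B_j$ is learned from differences of gradients. On smooth, strongly convex objectives, both methods converge linearly. At a kink they part ways. The gradient method can jam, whereas BFGS usually keeps converging at a linear rate [15].

Han and Lewis [11] took this unexplained behavior as motivation for *Survey Descent*. They proved its local linear convergence on a maximum of $k$ smooth functions, given a "valid survey" of one point from each smooth region. Their experiments on eigenvalue problems suggested that the finiteness of the maximum is inessential, and that the subdifferential dimension at the minimizer is what matters.

We establish that phenomenon using the BFGS update itself.

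### 1.1 The Restarted BFGS Iteration

Throughout, $A[w]$ denotes $w^TAw$, and norms are Euclidean.

**Definition 1.1 (BFGS Cycle).** Given a function $\varphi$, a point $x_0$ and a *period* $M$, set $H_0=I$ and choose $g_0\in\partial\varphi(x_0)$. For $j=0,\dots,M-1$, choose a step size $t_j>0$ and set
$$p_j=-H_jg_j,\qquad s_j=t_jp_j,\qquad x_{j+1}=x_j+s_j,\qquad g_{j+1}\in\partial\varphi(x_{j+1}),\qquad y_j=g_{j+1}-g_j,$$
$$H_{j+1}=\Big(I-\frac{s_jy_j^T}{\delta_j}\Big)H_j\Big(I-\frac{y_js_j^T}{\delta_j}\Big)+\frac{s_js_j^T}{\delta_j},\qquad \delta_j=y_j^Ts_j. \tag{1}$$
The cycle stops early if some $g_j$ is zero.

We write $\gamma_j=H_j[g_j]$, and $e_j=t_j\gamma_j=-g_j^Ts_j$ for the predicted decrease. In terms of $B_j=H_j^{-1}$, the update reads
$$B_{j+1}=B_j-\frac{g_jg_j^T}{\gamma_j}+\frac{y_jy_j^T}{\delta_j}. \tag{2}$$

**Definition 1.2 (Step Rules).** Fix $0<c_1<c_2<1$. An *Armijo–Wolfe step* satisfies
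$$\varphi(x_{j+1})\le\varphi(x_j)-c_1e_j,\qquad \delta_j\ge(1-c_2)e_j. \tag{3}$$
A *slack step* with tolerance $\Delta>0$ satisfies
$$\tfrac12\Delta\le\varphi(x_{j+1})-\varphi(x_j)+\tfrac12e_j\le\Delta. \tag{4}$$

For strongly convex $\varphi$, a slack step always exists, whichever subgradient was returned. Indeed, the middle expression in (4) is continuous in $t_j$, vanishes at zero and tends to infinity. Convexity also gives
$$\delta_j=g_{j+1}^Ts_j+e_j\ge\varphi(x_{j+1})-\varphi(x_j)+e_j\ge\tfrac12(\Delta+e_j). \tag{5}$$
Under either rule $\delta_j>0$, so the matrices stay positive definite.

*Restarted BFGS* runs such cycles one after another. For $M=1$ it is the gradient method, so it is also a multipoint generalization of gradient descent.

#### 1.1.1 Main Results

On the max-of-smooth objectives of [11], with arbitrary Armijo–Wolfe steps, we prove the following local properties (Lemma 2.3 and Theorem 2.4).

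- The first $k$ iterates visit each of the $k$ smooth pieces exactly once.
- If $M\ge k$, every cycle reduces the optimality gap by a fixed factor.
- If $M<k$ and there are at least $k$ variables, the method jams from an open set of starting points arbitrarily near the minimizer.

Our main result concerns partly smooth objectives, which need be neither convex nor maxima of finitely many smooth functions. Let $d$ be the subdifferential dimension at the minimizer. With slack steps and $M\ge12(d+1)$, we prove the following (Theorems 4.5 and 5.2).

- Objective values converge R-linearly, at a rate independent of the number of variables $n$.
- Accuracy $\varepsilon$ costs $O(\log(1/\varepsilon))$ oracle calls, counting every line search trial.

### 1.2 Linear Convergence and Nonsmooth Objectives

The partly smooth class contains the Euclidean norm and nondegenerate maximum-eigenvalue problems. It also contains almost every linear perturbation of any weakly convex semialgebraic function (Corollary 4.6). To our knowledge, ours are the first linear rates for BFGS iterations on either class of objectives.

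The results have three limitations. They are local. They require restarts, so they do not decide the conjecture of Lewis and Overton [15] about the unrestarted method. Finally, the partly smooth result uses rule (4), and adds a proximal term when the objective is not strongly convex. We do not know whether rule (3) would suffice there.

### 1.3 Motivation of the Analysis

Suppose the optimality gap is $r^2$. Near the minimizer, a step that makes little progress must have been stopped by a kink. The update then suppresses the corresponding gradient jump, so the next such step must find a new kink. With $k$ pieces this can happen only $k-1$ times.

When there are infinitely many pieces, we replace counting by volume. The usual potential $\log\det B_j$ is too crude: it travels a distance of order $d\log(1/r)$ in each cycle, which would destroy the linear rate. We use instead
$$\Xi=\det(B+\tau I)\,\sqrt{(B+\tau I)^{-1}[g]}$$
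in rescaled coordinates. Regularization by $\tau$ removes the dependence on $r$. The regularized determinant can decrease, but the second factor compensates when it does.

### 1.4 Related Works

Lewis and Overton [15] documented the behavior of nonsmooth BFGS. They proved linear rates for the absolute value and, with exact line search, for the Euclidean norm in the plane. Further special cases appear in [10, 20]. Xie [19] recently gave convergence theorems and convex counterexamples for the unmodified method. Asl and Overton [1, 2] showed that the gradient method and scaled limited-memory BFGS can jam.

The closest precursor of Section 2 is Gebken's study of piecewise differentiable objectives [8]. It works under hypotheses on the eigenvalues of the quasi-Newton matrices that were suggested by experiments, and it shows how the iterates explore the smooth pieces. We claim no novelty for the idea of exploration, or for restarting, which is classical. Our contribution there is an unconditional proof, together with the contraction and the sharp threshold.

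For finitely many pieces, bundle methods converge linearly and globally [17, 18, 21]. Those guarantees do not cover the Euclidean norm or multiple eigenvalues. Classical cutting-plane methods cover all convex objectives, at a rate depending on $n$; see [9] for a dimension-adaptive version.

For typical nonsmooth objectives, the best dimension-independent black-box bound we know is the $O(\log^3(1/\varepsilon))$ of Davis and Jiang [5]. Their method is randomized, and it needs neither weak convexity nor a bound on $d$. Related nearly linear results appear in [12]. Theorem 5.2 is deterministic and has a single logarithm.

Our use of determinants follows the smooth theory of Powell and of Byrd and Nocedal [4]. Tolerances and regularization in BFGS line searches have precedents in the work of Li and Fukushima [16]. The separate scaling of tangent and normal directions is familiar from $\mathcal{VU}$-theory [13] and from [5].

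## 2 Restarted BFGS on Max-of-Smooth Objectives

**Setting 2.1 (Strong Max Functions).** Let $f=\max_{i\le k}f_i$ with $k\ge2$, where each $f_i$ is $C^2$, satisfies $\mu I\preceq\nabla^2f_i\preceq LI$, and vanishes at $0$. The gradients $a_i=\nabla f_i(0)$ are affinely independent, and $\sum_i\lambda_ia_i=0$ for positive weights $\lambda_i$ summing to one. We run a cycle on $\varphi=f$ with Armijo–Wolfe steps. Each $g_j$ equals $\nabla f_{i_j}(x_j)$ for an index $i_j$ active at $x_j$.

This is the model of [11], with the minimizer moved to the origin. Every proper subset of $\{a_i\}$ is linearly independent, because all linear relations among the $a_i$ are multiples of $\lambda$.

In this section, constants hidden by $\lesssim$ depend only on $k,\mu,L,c_1,c_2$ and the inner products $a_i^Ta_l$. Put
$$r^2=f(x_0),\qquad E_j=\sum_{l<j}e_l .$$
The Armijo condition and strong convexity give
$$c_1E_j\le f(x_0)-f(x_j)\le r^2,\qquad \|x_j\|\lesssim r,\qquad \|s_j\|^2\le 2e_j/\mu. \tag{6}$$
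The last bound follows from $f(x_j)\ge f(x_{j+1})\ge f(x_j)-e_j+\frac\mu2\|s_j\|^2$.

**Observation 2.2 (Properties of the Update).** With $c=1/(1-c_2)$, the following hold.

1. $\gamma_j\ge\operatorname{dist}^2\big(0,\operatorname{aff}\{g_0,\dots,g_j\}\big)$.
2. $\gamma_j\le c^2H_j[y_j]$.
3. $H_{j+1}[y_j]=\delta_j$, and $H_{j+1}\preceq\Big(\big(1+c\sqrt{H_j[y_j]/\gamma_j}\big)^2+ct_j\Big)H_j$.

*Proof.* By (1), for every $w$,
$$H_{j+1}[w]=H_j\Big[w-\frac{s_j^Tw}{\delta_j}y_j\Big]+\frac{(s_j^Tw)^2}{\delta_j}. \tag{7}$$
Iterating (7) shows that $H_j[g_j]\ge\|g'\|^2$ for some $g'\in g_j+\operatorname{span}\{y_0,\dots,y_{j-1}\}$. This proves the first claim.

The Wolfe condition and Cauchy–Schwarz give $\gamma_j/c\le y_j^Tp_j\le\sqrt{H_j[y_j]\gamma_j}$, which proves the second. For the third, take $w=y_j$ in (7) to get the equality. For the inequality, insert $|s_j^Tw|\le t_j\sqrt{\gamma_jH_j[w]}$ and $\delta_j\ge t_j\gamma_j/c$ into (7). ∎

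**Lemma 2.3 (BFGS Builds a Survey).** Assume Setting 2.1, with $r$ sufficiently small. For every $j\le\min\{k-1,M\}$:

- (a) the indices $i_0,\dots,i_j$ are distinct;
- (b) $\|H_j\|\lesssim1$, and $H_j[y_l]\lesssim E_j$ for $l<j$;
- (c) $\gamma_l\gtrsim1$ and $\|s_l\|\lesssim e_l$ for $l<j$.

If $M\ge k$, then also $\gamma_{k-1}\lesssim E_k$.

*Proof.* We first record the effect of revisiting a piece. Suppose (b) holds at some $j\le k-1$, and $i_{j+1}=i_l$ for some $l\le j$. Then
$$y_j=(g_{j+1}-g_l)-\sum_{m=l}^{j-1}y_m .$$
By (6), $\|g_{j+1}-g_l\|^2\le L^2\|x_{j+1}-x_l\|^2\lesssim E_{j+1}$. Hence (b) gives $H_j[y_j]\lesssim E_{j+1}$, and Observation 2.2 yields
$$\gamma_j\lesssim E_{j+1}. \tag{8}$$

We now use induction. The case $j=0$ is trivial. Suppose (a)–(c) hold at some $j\le k-2$ with $j<M$.

The vectors $g_0,\dots,g_j$ lie within $O(r)$ of distinct members of a proper subset of $\{a_i\}$. Their affine hull is therefore bounded away from zero, and Observation 2.2 gives $\gamma_j\gtrsim1$. It follows that
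$$t_j=e_j/\gamma_j\lesssim1,\qquad \|s_j\|\le t_j\sqrt{\|H_j\|\gamma_j}\lesssim e_j .$$
This proves (c) at $j+1$.

Since $\|y_j\|\lesssim1$, Observation 2.2 gives $H_{j+1}\preceq O(1)H_j$ and $H_{j+1}[y_j]=\delta_j\lesssim e_j$. This proves (b) at $j+1$.

If (a) failed at $j+1$, then (8) would give $1\lesssim\gamma_j\lesssim r^2$, which is impossible for small $r$. This completes the induction, and the constants have been enlarged at most $k$ times.

Finally, $i_0,\dots,i_{k-1}$ exhaust the indices. So $i_k$ is a repeat, and (8) applies with $j=k-1$. ∎

**Theorem 2.4 (The Restart Threshold).** Assume Setting 2.1, and start each cycle at the last iterate of the previous one. There are constants $r_0,\eta,C>0$, independent of $n$, $M$ and the choice of steps, such that the following hold whenever the initial point satisfies $f(x^0)\le r_0^2$.

- (a) If $M\ge k$, then after $i$ cycles the objective is at most $(1-\eta)^if(x^0)$.
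- (b) If $M<k$, then the total length of all steps is at most $Cf(x^0)$. If also $n\ge k$, there is an open set of initial points, with $0$ in its closure, from which the iterates stay bounded away from the minimizer.

*Proof.* (a) Consider one cycle. Let $v=\sum_{l<k}w_lg_l$, with $\sum_l w_l=1$, be the shortest vector in $\operatorname{aff}\{g_0,\dots,g_{k-1}\}$. By Observation 2.2 and Lemma 2.3,
$$\|v\|^2\le\gamma_{k-1}\lesssim E_k\lesssim r^2 .$$
We also have $\|\sum_l\lambda_{i_l}g_l\|\lesssim r$. Affine independence then gives $|w_l-\lambda_{i_l}|\lesssim r$, so all $w_l$ are positive for small $r$.

Convexity gives $f(x_l)\le g_l^Tx_l$, and Lemma 2.3(c) gives $\|x_l-x_0\|\lesssim E_k$ for $l<k$. Therefore
$$f(x_k)\le\sum_{l<k}w_lf(x_l)\le v^Tx_0+O(E_k)\lesssim r\sqrt{E_k}+E_k .$$
Put $D=r^2-f(x_k)$, so that $c_1E_k\le D\le r^2$. Then $r^2=D+f(x_k)\lesssim r\sqrt D$, which means $D\ge\eta r^2$ for a constant $\eta>0$. Later steps in the cycle only decrease $f$.

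(b) Lemma 2.3(c) covers every step of every cycle. Thus $\|s_j\|\lesssim e_j\le(f(x_j)-f(x_{j+1}))/c_1$, and summing gives the length bound.

It follows that the iterates stay bounded away from $0$ whenever $x^0$ lies in the open set
$$\{x: Cf(x)<\|x\|,\ f(x)<r_0^2\}.$$
The $a_i$ span a space of dimension $k-1<n$, and $f(u)\le\frac L2\|u\|^2$ on its orthogonal complement. Hence the open set contains all small nonzero vectors in that complement. ∎

The least period that works is therefore exactly the survey size of [11].

## 3 Connecting BFGS and the Subdifferential Dimension

This section involves no objective function. We consider arbitrary points $x_j$ and nonzero vectors $g_j$, related by
$$x_{j+1}-x_j=s_j=-t_jB_j^{-1}g_j,\qquad y_j=g_{j+1}-g_j,$$
and by (2), with $t_j,\delta_j>0$ and $B_0\succ0$. For $\tau>0$, define
$$\pi_j=(B_j+\tau I)^{-1}[g_j],\qquad \Xi_j=\det(B_j+\tau I)\sqrt{\pi_j}.$$

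**Lemma 3.1 (Growth of the Potential).** Every step satisfies
$$\frac{\Xi_{j+1}}{\Xi_j}\ \ge\ \min\left\{\frac{\delta_j\sqrt{\pi_j\pi_{j+1}}}{4e_j^2},\ \ \frac{\delta_j}{4\|s_j\|^2\sqrt{\tau(\tau+\|B_j\|)}}\right\}.$$

*Proof.* We drop the index $j$ and write $+$ for $j+1$. Put $C=B+\tau I$, $G=C^{-1}$ and $\kappa=1-\pi/\gamma$. Since $G\preceq\frac{\|B\|}{\|B\|+\tau}B^{-1}$,
$$\kappa\ge\frac{\tau}{\tau+\|B\|}>0. \tag{9}$$
Decompose $y=\beta g+w$ with $w^TGg=0$, and put $\xi=G[w]$.

Let $A=C-gg^T/\gamma$, so that $C_+=A+yy^T/\delta$. The rank-one update formulas give
$$\det A=\kappa\det C,\qquad A^{-1}[g]=\pi/\kappa,\qquad w^TA^{-1}g=0,\qquad A^{-1}[w]=\xi .$$
Consequently,
$$\rho:=\frac{\det C_+}{\det C}=\kappa\Big(1+\frac{A^{-1}[y]}{\delta}\Big)=\kappa+\frac{\beta^2\pi+\kappa\xi}{\delta}. \tag{10}$$

Applying the Sherman–Morrison formula to $C_+$ gives
$$\pi_+=A^{-1}[g_+]-\frac{(y^TA^{-1}g_+)^2}{\delta+A^{-1}[y]}\ \ge\ \frac{A^{-1}[g_+]\,A^{-1}[y]-(y^TA^{-1}g_+)^2}{\delta+A^{-1}[y]} .$$
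The numerator is the Gram determinant of $g+y$ and $y$ in the inner product $A^{-1}$. It equals the Gram determinant of $g$ and $w$, namely $\pi\xi/\kappa$. By (10), the denominator is $\delta\rho/\kappa$. Thus
$$\rho\,\pi_+\ge\pi\xi/\delta. \tag{11}$$

The ratio to be bounded is $\rho\sqrt{\pi_+/\pi}$. We distinguish two cases.

*Case 1: $|\beta|\ge\delta/(2e)$.* Then (10) gives $\rho\ge\delta\pi/(4e^2)$, which yields the first bound.

*Case 2: $|\beta|<\delta/(2e)$.* Since $g^Ts=-e$, we have $w^Ts=\delta+\beta e\ge\delta/2$. Put $s'=s+(e/\pi)Gg$. Then $w^Ts'=w^Ts$. Using $B[s]=e^2/\gamma$ and $\pi<\gamma$, we obtain
$$C[s']=C[s]-\frac{e^2}{\pi}=\frac{e^2}{\gamma}+\tau\|s\|^2-\frac{e^2}{\pi}\le\tau\|s\|^2 .$$
Cauchy–Schwarz gives $(w^Ts')^2\le\xi\,C[s']$, so $\xi\ge\delta^2/(4\tau\|s\|^2)$. By (11) and then (10),
$$\rho\sqrt{\pi_+/\pi}\ \ge\ \sqrt{\rho\,\xi/\delta}\ \ge\ \sqrt\kappa\,\xi/\delta .$$
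Together with (9), this yields the second bound. ∎

The next theorem is the core of the paper. It says that BFGS cannot keep predicting a very small decrease if its gradients vary mainly within a low-dimensional subspace and all point away from a common reference point.

**Theorem 3.2 (BFGS Cannot Stall).** Let $\mathbb R^n=U\oplus V$ be an orthogonal decomposition with $\dim V=d$, and let $M\ge12(d+1)$. Suppose that, for some $K\ge1$, $\theta\in(0,1]$ and point $\tilde x$, a run of $M$ steps satisfies the following at every index.

- (H1) $P_U\preceq B_0\preceq KI$.
- (H2) $\delta_j\ge\frac12(\theta+e_j)$ and $e_j\le K\theta$.
- (H3) $\|g_j\|\le K$ and $\|P_Uy_j\|^2\le K\theta$.
- (H4) $\|x_j-\tilde x\|\le K$ and $|g_j^T(x_j-\tilde x)-1|\le K\sqrt\theta$.

Then $\theta\ge\theta_*:=(26MK^3)^{-6}$.

*Proof.* We may assume $K\sqrt\theta\le\frac12$, since otherwise the conclusion is immediate. Choose $\tau=\theta^5$. We have $\|s_j\|,\|y_j\|\le2K$, and (2) gives
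$$B_j\preceq B_0+\sum_{l<j}\frac{y_ly_l^T}{\delta_l}\preceq\frac{9MK^2}{\theta}I. \tag{12}$$

*Bounds on $\pi_j$.* Put $\alpha_j=g_j^T(x_j-\tilde x)$ and $\Phi_j=B_j[x_j-\tilde x]$. The matrix $B_j-g_jg_j^T/\gamma_j$ annihilates $s_j$, and $y_j^T(x_{j+1}-\tilde x)=\alpha_{j+1}-\alpha_j+e_j$. Hence
$$\Phi_{j+1}=\Phi_j-\frac{\alpha_j^2}{\gamma_j}+\frac{(\alpha_{j+1}-\alpha_j+e_j)^2}{\delta_j}\le\Phi_j+18K^2 .$$
Since $\Phi_0\le K^3$, we deduce $(B_j+\tau I)[x_j-\tilde x]\le20MK^3$. Cauchy–Schwarz and $\alpha_j\ge\frac12$ now give the lower bound in
$$\frac1{80MK^3}\le\pi_j\le\frac{K^2}{\theta^5}. \tag{13}$$
The upper bound follows from (H3).

*Growth of the potential.* By (H2), $\delta_j/(4e_j^2)\ge1/(8K\theta)$. With (13), the first term in Lemma 3.1 is therefore at least $1/(640MK^4\theta)$. By (12), the second term is at least
$$\frac{\theta/2}{16K^2\sqrt{10MK^2\theta^4}}\ge\frac1{640MK^4\theta}.$$
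Hence
$$\Xi_M/\Xi_0\ge(640MK^4\theta)^{-M}. \tag{14}$$

*Range of the potential.* Let $Y$ be the $n\times M$ matrix with columns $y_j/\sqrt{\delta_j}$. By (H1), $(B_0+\tau I)^{-1}\preceq P_U+P_V/\tau$. Thus (12) gives
$$\frac{\det(B_M+\tau I)}{\det(B_0+\tau I)}\le\det\Big(I_M+Y^TP_UY+\tau^{-1}Y^TP_VY\Big).$$
The matrix $Y^TP_UY$ has norm at most $2KM$. The matrix $\tau^{-1}Y^TP_VY$ has rank at most $d$ and norm at most $8MK^2\theta^{-6}$. The determinant is therefore at most $(3KM)^M(9MK^2\theta^{-6})^d$.

By (13), $\sqrt{\pi_M/\pi_0}\le9MK^3\theta^{-5/2}$. Since $d+1\le M$, these bounds combine to give
$$\Xi_M/\Xi_0\le(27M^2K^4)^M\,\theta^{-6d-5/2}. \tag{15}$$

Finally, $6d+\frac52\le M/2$. Comparing (14) and (15) gives $\theta^{1/2}\ge(17280M^3K^8)^{-1}\ge(26MK^3)^{-3}$. ∎

## 4 Local Linear Convergence on Partly Smooth Objectives

**Setting 4.1 (Partly Smooth Minimization).** The function $f:\mathbb R^n\to\mathbb R$ is such that $f+\frac\omega2\|\cdot\|^2$ is $\mu$-strongly convex, for some $\omega\ge0$ and $\mu>0$. It has a local minimizer at $0$, with $f(0)=0$, and the following hold.

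1. *Partial smoothness* [14]. There is a $C^2$ manifold $\mathcal M$ through $0$ on which $f$ is $C^2$. The map $\partial f$ is continuous at $0$ relative to $\mathcal M$. The affine hull of $\partial f(0)$ is a translate of the normal space $V$ to $\mathcal M$ at $0$.
2. *Nondegeneracy.* $0\in\operatorname{ri}\partial f(0)$.
3. *Quadratic growth.* $f(x)\ge\mu_0\|x\|^2$ near $0$, for some $\mu_0>0$.

Put $d=\dim V=\dim\partial f(0)$. If $f$ is convex, any $\omega>0$ will do. If it is strongly convex, we may take $\omega=0$.

**Procedure 4.2 (Restarted BFGS with Slack Steps).** Start from a base point $x^0$ and a tolerance $\Delta=\Delta_0$, and repeat the following.

1. From the base point $x_0$, run a cycle with slack steps on $\varphi=f+\frac\omega2\|\cdot-x_0\|^2$.
2. As soon as an iterate satisfies $f(x_j)\le f(x_0)-\Delta$, end the cycle and make $x_j$ the base point. This is a *success*.
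3. If the cycle ends without success, keep the base point and halve $\Delta$. This is a *failure*.

The analysis uses coordinates adapted to $\mathcal M$, which the procedure never sees. Let $U=V^\perp$. Near $0$,
$$\mathcal M=\{u+q(u):u\in U\}$$
for a $C^2$ map $q:U\to V$ with $q(0)=0$ and $\nabla q(0)=0$. Write each nearby point as $x=u+q(u)+\nu$, with $u\in U$ and $\nu\in V$. Define
$$\psi(u)=f(u+q(u)),\qquad J(u)h=h+\nabla q(u)h\quad(h\in U).$$
Quadratic growth implies $\nabla\psi(0)=0$ and $\nabla^2\psi(0)\succ0$.

By the *local constants* we mean:

- the parameters $\mu$ and $\omega$;
- a Lipschitz constant of $f$ near $0$;
- the radius of a ball in $V$, centered at $0$, contained in $\partial f(0)$;
- a bound on $\nabla^2q$, and upper and lower bounds on $\nabla^2\psi$, near $0$.

The symbol $\asymp$ denotes equality up to factors depending on these constants.

**Lemma 4.3 (Local Estimates).** As $x\to0$, uniformly over $g\in\partial f(x)$:

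- (a) $g^T\nu=f(x)-\psi(u)+o(\|\nu\|)$;
- (b) $J(u)^Tg=\nabla\psi(u)+o(\|\nu\|^{1/2})$;
- (c) $f(x)\asymp\|u\|^2+\|\nu\|\asymp\|x\|^2+\|P_Vx\|$.

The proof is in Appendix A.

Fix a small ball $\mathcal B$ around $0$ on which (c) and the bounds defining the local constants hold. Suppose $x_0\in\mathcal B$, and $f(x_0)$ and $\Delta$ are small. By (4), all iterates of a cycle lie in the set $\{\varphi\le f(x_0)+M\Delta\}$. This set is convex and contains $x_0$. It misses the boundary of $\mathcal B$, where $\varphi\ge f$ is bounded away from zero. Hence the iterates remain in $\mathcal B$.

**Lemma 4.4 (Successful Cycles).** Assume Setting 4.1 and $M\ge12(d+1)$. There are $\bar\theta\in(0,1)$ and $r_0>0$ such that a cycle succeeds whenever
$$x_0\in\mathcal B,\qquad 0<f(x_0)\le r_0^2,\qquad \tfrac12\bar\theta f(x_0)\le\Delta\le\bar\theta f(x_0).$$
The number $\bar\theta$ depends only on $M$ and the local constants.

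*Proof.* Put $r^2=f(x_0)$ and $\theta=\Delta/r^2\le1$, and suppose the cycle fails. We verify the hypotheses of Theorem 3.2 in rescaled coordinates. Constants in $O(\cdot)$ depend on $M$ and the local constants, but not on $r$ or $\theta$.

*The steps are short.* Failure and (4) imply
$$r^2-\Delta<f(x_j)\le\varphi(x_j)\le r^2+j\Delta-\tfrac12\sum_{l<j}e_l .$$
Hence $\sum_l e_l\le2(M+1)\Delta$. Strong convexity gives
$$\tfrac\mu2\|s_j\|^2\le\varphi(x_{j+1})-\varphi(x_j)+e_j=O(\Delta).$$
Therefore
$$\|x_j-x_0\|=O(r\sqrt\theta),\qquad f(x_j)=r^2+O(r^2\theta). \tag{16}$$
Write $x_j=u_j+q(u_j)+\nu_j$. Lemma 4.3(c) gives $u_j=O(r)$ and $\nu_j=O(r^2)$.

The errors in Lemma 4.3(a) and (b) are thus at most $\vartheta(r)r^2$ and $\vartheta(r)r$ respectively, where $\vartheta(r)\to0$ as $r\to0$, uniformly in $\theta\le1$. Assume for now that
$$\vartheta(r)\le\sqrt\theta. \tag{17}$$

*The subgradients.* The vector $g_j\in\partial\varphi(x_j)$ differs from a subgradient of $f$ by $\omega(x_j-x_0)=O(r\sqrt\theta)$. Put $J_0=J(u_0)$. Since $J(u_j)-J_0$ and $\nabla\psi(u_j)-\nabla\psi(u_0)$ are both $O(r\sqrt\theta)$, Lemma 4.3(b) gives
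$$J_0^Tg_j=\nabla\psi(u_0)+O(r\sqrt\theta). \tag{18}$$

Next, write
$$x_j-u_0-q(u_0)=J_0(u_j-u_0)+\zeta_j,$$
where $\zeta_j\in V$. By Taylor's theorem, $\zeta_j=\nu_j+O(r^2\theta)$. Lemma 4.3(a) and (16) then give
$$g_j^T\zeta_j=f(x_j)-\psi(u_j)+O(r^2\sqrt\theta)=r^2-\psi(u_0)+O(r^2\sqrt\theta). \tag{19}$$

Let $w=\psi(u_0)\nabla\psi(u_0)/\|\nabla\psi(u_0)\|^2$, with $w=0$ if $u_0=0$. Then $\nabla\psi(u_0)^Tw=\psi(u_0)$, and $w=O(r)$ because $\nabla^2\psi(0)\succ0$. Combining (18) and (19),
$$(J_0^Tg_j)^T(u_j-u_0+w)+g_j^T\zeta_j=r^2+O(r^2\sqrt\theta). \tag{20}$$

*Rescaling.* On $U\oplus V$, define the invertible linear map $T(a,b)=rJ_0a+r^2b$, and put
$$\hat x_j=T^{-1}\big(x_j-u_0-q(u_0)\big)=\Big(\frac{u_j-u_0}{r},\frac{\zeta_j}{r^2}\Big),$$
$$\hat g_j=\frac{T^Tg_j}{r^2}=\Big(\frac{J_0^Tg_j}{r},P_Vg_j\Big),\qquad \hat B_j=\frac{T^TB_jT}{r^2}.$$
These sequences satisfy the BFGS relations of Section 3 with the same step sizes, and with $\hat e_j=e_j/r^2$ and $\hat\delta_j=\delta_j/r^2$. We check the four hypotheses.

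- Since $\hat B_0[(a,b)]=\|J_0a+rb\|^2\ge\|a\|^2$, hypothesis (H1) holds.
- Inequality (5) and the bound on $\sum_l e_l$ give (H2).
- Equation (18) and $\nabla\psi(u_0)=O(r)$ give (H3).
- With $\tilde x=(-w/r,0)$, equation (20) gives (H4).

All four hold with a constant $K$ depending only on $M$ and the local constants.

Let $\theta_*$ be the corresponding number in Theorem 3.2, and set $\bar\theta=\theta_*/2$. Choose $r_0$ so that $\vartheta(r)^2\le\bar\theta/2$ for $r\le r_0$. Then (17) holds for every $\theta\in[\bar\theta/2,\bar\theta]$.

For such $\theta$, hypothesis (H4) shows that no $g_j$ vanishes, so the cycle ran all $M$ steps. Theorem 3.2 gives $\theta\ge\theta_*>\bar\theta$, a contradiction. ∎

**Theorem 4.5 (R-Linear Convergence).** Assume Setting 4.1 and $M\ge12(d+1)$. There is $\bar\Delta>0$ such that, whenever $x^0\in\mathcal B$ and $f(x^0)\le\Delta_0\le\bar\Delta$, the base point $x^i$ after $i$ cycles of Procedure 4.2 satisfies
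$$0\le f(x^i)\le\frac{2\Delta_0}{\bar\theta}\;2^{-\lfloor\bar\theta i/3\rfloor}.$$
In particular, $x^i\to0$ R-linearly.

*Proof.* Take $\bar\Delta\le r_0^2$ small enough that all cycles remain in $\mathcal B$. We claim that the base point and tolerance always satisfy
$$f(x^i)\le2\Delta/\bar\theta. \tag{21}$$
This holds initially, and a success preserves it. Suppose a cycle fails while $f(x^i)>0$. By (21) and Lemma 4.4, we must have $\Delta>\bar\theta f(x^i)$, so (21) survives the halving of $\Delta$. If $f(x^i)=0$, the claim is trivial.

Each success lowers $f$ by at least $\Delta$. By (21), each value of the tolerance therefore lasts at most $2/\bar\theta+1\le3/\bar\theta$ cycles. This gives the bound on $f(x^i)$, and Lemma 4.3(c) gives the convergence of $x^i$. ∎

These hypotheses are generic. Drusvyatskiy, Ioffe and Lewis [6] proved the following for any lower semicontinuous semialgebraic function $f$; see also [3]. For almost every $v$, each local minimizer of $x\mapsto f(x)-v^Tx$ is nondegenerate, has quadratic growth, and lies on a $C^2$ manifold relative to which the function is partly smooth.

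**Corollary 4.6 (Generic Semialgebraic Objectives).** Let $f:\mathbb R^n\to\mathbb R$ be semialgebraic, with $f+\frac\omega2\|\cdot\|^2$ strongly convex. For almost every $v$, Theorem 4.5 applies, after translation, at every local minimizer of $x\mapsto f(x)-v^Tx$. ∎

## 5 Implementing Restarted BFGS

It remains to bound the work inside the line search. At step $j$, define
$$h(t)=\varphi(x_j+tp_j)-\varphi(x_j)+\tfrac12t\gamma_j .$$
We seek $t$ with $h(t)\in[\Delta/2,\Delta]$. Compute
$$t'=\min\Big\{\frac{\sqrt\Delta}{\|p_j\|},\frac{\Delta}{\gamma_j}\Big\},\qquad t''=\frac{t'\Delta}{\max\{\Delta,h(t')\}} .$$
Starting from $t''$, apply the usual bracketing search. Double $t$ while $h(t)<\Delta/2$. Once a trial has $h(t)>\Delta$, bisect, using $0$ as the lower endpoint if no trial has yet been too short. Only function values are needed.

**Lemma 5.1 (Cost of a Step).** In the setting of Theorem 4.5, with $\bar\Delta$ small enough, every such search ends after a bounded number of trials. The bound depends only on $M$ and the local constants.

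The proof is in Appendix B. Each step also uses one subgradient, so Theorem 4.5 gives our final result.

**Theorem 5.2 (Oracle Complexity).** In the setting of Theorem 4.5, with $\bar\Delta$ as in Lemma 5.1, Procedure 4.2 finds a point within $\varepsilon\le\Delta_0/2$ of the locally optimal value using at most
$$C\log(\Delta_0/\varepsilon)$$
function and subgradient evaluations. The constant $C$ depends only on $M$ and the local constants. The oracle may return any subgradient. ∎

**Remark 5.3 (Storage and Parameters).** The matrices $H_j$ need not be formed. The standard two-loop recursion [7] computes each direction in $O(Mn)$ operations from the stored pairs $(s_l,y_l)$.

The procedure needs only an upper bound on $d$, a valid $\omega$, and an upper bound $\Delta_0$ on the initial gap. For convex $f$, overestimating $\Delta_0$ costs only logarithmically many extra cycles, since a cycle must fail when $\Delta$ exceeds the gap. We have not tried to optimize $\bar\theta$ or the factor $12$.

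**Remark 5.4 (Initializing Survey Descent).** Han and Lewis suggested, as a heuristic, extracting an initial survey from BFGS iterates. Lemma 2.3 justifies this near the minimizer. If $f$ is differentiable at $x_0,\dots,x_{k-1}$, these points form a valid survey after reindexing. The value of $k$ is also visible: $\gamma_j\gtrsim1$ for $j\le k-2$, whereas $\gamma_{k-1}\lesssim r^2$.

## References

1. A. Asl and M. L. Overton. Analysis of the gradient method with an Armijo–Wolfe line search on a class of non-smooth convex functions. *Optim. Methods Softw.*, 2020.
2. A. Asl and M. L. Overton. Analysis of limited-memory BFGS on a class of nonsmooth convex functions. arXiv:1810.00292.
3. J. Bolte, A. Daniilidis and A. S. Lewis. Generic optimality conditions for semialgebraic convex programs. *Math. Oper. Res.*, 2011.
4. R. H. Byrd and J. Nocedal. A tool for the analysis of quasi-Newton methods with application to unconstrained minimization. *SIAM J. Numer. Anal.*, 1989.
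5. D. Davis and L. Jiang. A local nearly linearly convergent first-order method for nonsmooth functions with quadratic growth. arXiv:2205.00064.
6. D. Drusvyatskiy, A. D. Ioffe and A. S. Lewis. Generic minimizing behavior in semialgebraic optimization. *SIAM J. Optim.*, 2016.
7. J. Nocedal. Updating quasi-Newton matrices with limited storage. *Math. Comp.*, 1980.
8. B. Gebken. Technical results on the convergence of quasi-Newton methods for nonsmooth optimization. Preprint, 2025.
9. E. Gladin. Dimension-adaptive accuracy certificates for convex optimization. arXiv:2610.11448.
10. J. Guo and A. S. Lewis. Nonsmooth variants of Powell's BFGS convergence theorem. *SIAM J. Optim.*, 2018.
11. X. Y. Han and A. S. Lewis. Survey descent: A multipoint generalization of gradient descent for nonsmooth optimization. arXiv:2111.15645.
12. S. Kong and A. S. Lewis. Lipschitz minimization and the Goldstein modulus. arXiv:2405.12655.
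13. C. Lemaréchal, F. Oustry and C. Sagastizábal. The $\mathcal U$-Lagrangian of a convex function. *Trans. Amer. Math. Soc.*, 2000.
14. A. S. Lewis. Active sets, nonsmoothness, and sensitivity. *SIAM J. Optim.*, 2002.
15. A. S. Lewis and M. L. Overton. Nonsmooth optimization via quasi-Newton methods. *Math. Program.*, 2013.
16. D.-H. Li and M. Fukushima. A modified BFGS method and its global convergence in nonconvex minimization. *J. Comput. Appl. Math.*, 2001.
17. Z. Lin and Z. Zhang. Accelerated prox-level methods for unknown piecewise-smooth optimization I: Convex optimization. arXiv:2601.14680.
18. Z. Lin and Z. Zhang. Proximal bundle methods: Global linear convergence under piecewise smoothness and universal acceleration. arXiv:2609.11480.
19. Y. Xie. BFGS on convex nonsmooth functions: Convergence and failure. arXiv:2611.39599.
20. Y. Xie and A. Wächter. On the convergence of BFGS on a class of piecewise linear non-smooth functions. Preprint, 2017.
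21. Z. Zhang and S. Sra. Linearly convergent algorithms for nonsmooth problems with unknown smooth regions. arXiv:2507.19465.

## Appendix

### A Local Estimates (Lemma 4.3)

We use the inequality
$$f(x')\ge f(x)+g^T(x'-x)-\tfrac\omega2\|x'-x\|^2\qquad(g\in\partial f(x)). \tag{22}$$
Let $\sigma$ be the support function of $\partial f(0)$. Partial smoothness and nondegeneracy imply $\sigma(\nu)\asymp\|\nu\|$ on $V$.

*Proof of (a).* Put $z=u+q(u)$, so that $x=z+\nu$. Applying (22) at $z$ and at $x$ gives
$$\max_{g'\in\partial f(z)}g'^T\nu-\tfrac\omega2\|\nu\|^2\ \le\ f(x)-\psi(u)\ \le\ g^T\nu+\tfrac\omega2\|\nu\|^2 .$$
By continuity of $\partial f$ along $\mathcal M$, the left side is at least $\sigma(\nu)-o(\|\nu\|)$. By outer semicontinuity of $\partial f$ at $0$, the right side is at most $\sigma(\nu)+o(\|\nu\|)$. Hence both $f(x)-\psi(u)$ and $g^T\nu$ equal $\sigma(\nu)+o(\|\nu\|)$, which proves (a).

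*Proof of (c).* The previous paragraph and $\psi(u)\asymp\|u\|^2$ give $f(x)\asymp\|u\|^2+\|\nu\|$. The second equivalence follows from $P_Vx=\nu+O(\|u\|^2)$, together with $\|P_Vx\|^2\le\|P_Vx\|$ near $0$.

*Proof of (b).* For small $a\in U$, apply (22) with $x'=u+a+q(u+a)$. Since $x'-x=J(u)a-\nu+O(\|a\|^2)$, part (a) gives
$$\psi(u+a)\ge\psi(u)+(J(u)^Tg)^Ta-O(\|a\|^2)-o(\|\nu\|).$$
Comparing with the Taylor expansion of $\psi$, we obtain
$$\big(J(u)^Tg-\nabla\psi(u)\big)^Ta\le C\|a\|^2+b,$$
where $0\le b=o(\|\nu\|)$ does not depend on $a$. Choose $a$ of length $\sqrt b$ in the direction of $J(u)^Tg-\nabla\psi(u)$. This bounds the norm of that vector by $(C+1)\sqrt b$. If $b=0$, let the length of $a$ tend to zero instead. ∎

### B Cost of the Line Search (Lemma 5.1)

Write $x=x_j$, $p=p_j$ and $\gamma=\gamma_j$. Constants may depend on $M$ and the local constants, and hence on $\bar\theta$.

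By (21) and (4), both $f(x_0)$ and $\varphi(x)$ are $O(\Delta)$. Lemma 4.3(c) then shows that $\|x_0\|^2$, $\|x\|^2$ and $\|P_Vx\|$ are $O(\Delta)$. Define
$$\chi(t)=t^2\|p\|^2+t\|P_Vp\|+t\gamma .$$
Applying Lemma 4.3(c) at $x+tp$ gives constants $c,C>0$ such that
$$c\chi(t)-C\Delta\le h(t)\le C(\chi(t)+\Delta) \tag{23}$$
whenever $x+tp\in\mathcal B$. All values of $t$ used below satisfy $t\|p\|=O(\sqrt\Delta)$, so (23) applies once $\bar\Delta$ is small.

Let $t_*$ solve $\chi(t_*)=\Delta$. For $A\ge1$, we have $A\Delta\le\chi(At_*)\le A^2\Delta$.

*The acceptable interval.* The function $h$ is convex with $h(0)=0$. The acceptable steps therefore form an interval $[t_-,t_+]$, with $h<\Delta/2$ to its left and $h>\Delta$ to its right.

By (23), there is a constant $A\ge 1$ with $h(At_*)>\Delta$, so $t_+\le At_*$. Also by (23), $h(2At_*)=O(\Delta)$. Convexity then bounds the slope of $h$ on $[0,At_*]$ above by $O(\Delta/t_*)$. Since $h$ rises by $\Delta/2$ on each of $[0,t_-]$ and $[t_-,t_+]$, we obtain
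$$t_-\asymp t_+\asymp t_+-t_-\asymp t_* .$$

*The first trial.* From the definition of $t'$,
$$t'\ge t_*,\qquad \Delta\le\chi(t')\le2\Delta+t'\|P_Vp\| .$$
By (23), $\max\{\Delta,h(t')\}\asymp\chi(t')$, so $t''\asymp t'\Delta/\chi(t')$.

Convexity of $\chi$ gives $t'\Delta/\chi(t')\le t_*$. In the other direction,
$$\frac{\chi(t')}{t'\Delta}\le\frac2{t'}+\frac{\|P_Vp\|}{\Delta}\le\frac3{t_*}.$$
Hence $t''\asymp t_*$.

The search thus starts within a constant factor of an acceptable interval whose length is comparable to its endpoints. Doubling and bisection reach that interval in a bounded number of trials. ∎
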